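\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rk}{r_{\mathcal M}}
\DeclareMathOperator{\spn}{span}

\title{A direct proof of the matroid-reachability-based\\ packing theorem for mixed hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"orsch and Szigeti characterized the mixed hypergraphs that have a matroid-reachability-based packing of mixed hyperarborescences. Their theorem contains many of the known extensions of Edmonds' theorem on disjoint arborescences, and its earlier proofs are reductions to some of these extensions. We give a short proof from first principles. It orients the hyperedges of one strongly connected component at a time and then grows the arborescences arc by arc, inside the given hypergraph. It invokes no packing theorem and no orientation theorem, and it needs no auxiliary hypergraph or matroid.
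\end{abstract}

\section{Introduction}

The subject of this note is a theorem of H\"orsch and Szigeti \cite{hs} on packing arborescences. Our aim is to prove it without relying on any of its special cases. We begin with an informal account; the terminology is collected in Section~\ref{defi}.

Edmonds \cite{e} showed that a cut condition decides whether a digraph has arc-disjoint spanning arborescences with prescribed roots. Kamiyama, Katoh and Takizawa \cite{kkt} extended this to arborescences that need only span the vertices reachable from their roots. Durand de Gevigney, Nguyen and Szigeti \cite{dns} placed a matroid on the roots and asked that, for each vertex, the roots of the arborescences containing it form a basis. Kir\'aly \cite{k} joined the two ideas: each vertex is to receive a basis of the set of roots from which it can be reached.

A second line of work replaces the digraph by a more general structure. Frank \cite{f} treated mixed graphs, and Frank, Kir\'aly and Kir\'aly \cite{fkk} treated directed hypergraphs. Fortier et al.\ \cite{fklst} settled most combinations of these extensions, leaving those that involve both reachability and undirected edges. These were solved for mixed graphs by Matsuoka and Tanigawa \cite{mt} and, with a matroid, by Gao and Yang \cite{gy}. H\"orsch and Szigeti \cite{hs} then proved the common generalization to mixed hypergraphs. Szigeti \cite{sz} later indicated a second proof. Both proofs reduce the theorem to results of \cite{fklst}, which rest in turn on the theorems for digraphs.

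We replace these chains of reductions by two short lemmas, each proved by one uncrossing argument. The first, on orientations, is essentially known and is proved here so that nothing is assumed. The second adds one arc to a partial packing. Its main idea is to impose the cut condition only on those sets that contain, with each vertex, the roots whose arborescences have already reached that vertex. A smallest suitable tight set of this kind shows which arc to add. Reachability, the matroid and the directed hyperedges then need no separate treatment.

Section~\ref{defi} fixes the notation. Section~\ref{res} states the theorem and relates our argument to the earlier ones. Section~\ref{proofs} contains the complete proof, and Section~\ref{alg} notes that it yields a polynomial time algorithm.

\section{Definitions}\label{defi}

We follow the terminology of \cite{hs}. All structures are finite, and parallel edges are allowed. For a matroid $\mathcal M$ on a set $R$, we write $\rk$ for its rank function and $\spn$ for its closure operator. A \emph{basis of} $X\subseteq R$ is a maximal independent subset of $X$.

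A set function $b$ is \emph{submodular} if $b(X)+b(Y)\ge b(X\cap Y)+b(X\cup Y)$ for all $X,Y$, and \emph{supermodular} if $-b$ is submodular. The rank function of a matroid is submodular. Given a family of sets, the number of members meeting $X$ is a submodular function of $X$, and the number of members contained in $X$ is a supermodular one. Both facts are checked one member at a time.

\subsection{Mixed hypergraphs}

A \emph{mixed hypergraph} $\mathcal H$ has a set $\mathcal A$ of dyperedges and a set $\mathcal E$ of hyperedges; we call both \emph{edges}. A \emph{hyperedge} is a set of at least two vertices. A \emph{dyperedge} $a$ consists of a vertex $head(a)$ and a nonempty set $tail(a)$ of other vertices. We write $e\subseteq X$ if all vertices of the edge $e$ lie in $X$. \emph{Orienting} a hyperedge $e$ towards $v\in e$ turns it into the dyperedge with head $v$ and tail $e-v$.

A hyperedge $e$ \emph{enters} $X$ if it meets $X$ and $e\not\subseteq X$. A dyperedge $a$ \emph{enters} $X$ if $head(a)\in X$ and $a\not\subseteq X$. For a set $\mathcal D$ of dyperedges, $d^-_{\mathcal D}(X)$ is the number of those entering $X$. This is the number with head in $X$ minus the number contained in $X$, so $d^-_{\mathcal D}$ is submodular.

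A \emph{trimming} of a dyperedge $a$ is an arc from a vertex of $tail(a)$ to $head(a)$. A trimming of a hyperedge is an arc between two distinct vertices of it. A vertex $v$ is \emph{reachable} from $u$ if there is a directed path from $u$ to $v$, possibly without arcs, whose arcs are trimmings of distinct edges. A shortest path in the digraph of all trimmings never uses two trimmings of one edge, so reachability is transitive. Its classes of mutually reachable vertices are the \emph{strongly connected components}, and each hyperedge lies inside one of them. We denote by $P_X$ the set of vertices from which some vertex of $X$ is reachable.

\subsection{Packings}

A \emph{root} is a vertex $r$ that lies in no hyperedge and satisfies $tail(a)=\{r\}$ for every dyperedge $a$ containing it. A \emph{matroid-rooted mixed hypergraph} $(\mathcal H,\mathcal M)$ consists of a mixed hypergraph $\mathcal H=(V\cup R,\mathcal A\cup\mathcal E)$, where $R$ is a set of roots disjoint from $V$, and a matroid $\mathcal M$ on $R$. By a \emph{component} we mean a strongly connected component of $\mathcal H-R$ or, equivalently, one of $\mathcal H$ that lies in $V$.

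An \emph{$r$-arborescence} is a directed tree, possibly a single vertex, in which every vertex is reachable from $r$. We describe a packing of mixed hyperarborescences by its trimming. Thus a \emph{packing} is a family $\{B_r\}_{r\in R}$, where $B_r$ is an $r$-arborescence and all the arcs of all the $B_r$ are trimmings of distinct edges of $\mathcal H$. These edges are \emph{used}, and those used by $B_r$ form a \emph{mixed $r$-hyperarborescence}. For $u\in V\cup R$, put
\[
S_u=\{r\in R: u\in V(B_r)\}.
\]
Note that $S_u\subseteq P_u\cap R$, and that $S_r=P_r=\{r\}$ for $r\in R$. The packing is \emph{matroid-reachability-based} if $S_v$ is a basis of $P_v\cap R$ for every $v\in V$.

\subsection{Bisets}

A \emph{biset} $\mathsf X$ is a pair of sets $X_I\subseteq X_O\subseteq V\cup R$. Its \emph{inner set} is $X_I$ and its \emph{wall} is $X_W=X_O-X_I$. We write $d^-_{\mathcal A}(\mathsf X)$ for the number of dyperedges $a\in\mathcal A$ that \emph{enter} $\mathsf X$, which means that $head(a)\in X_I$ and $a\not\subseteq X_O$. Bisets $\mathsf X^1,\dots,\mathsf X^\ell$ form a \emph{biset subpartition} of $C$ if their inner sets are disjoint nonempty subsets of $C$ and their walls avoid $C$. In this case $e_{\mathcal E}(\{X^i_I\}_1^\ell)$ is the number of hyperedges entering at least one of the inner sets.

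\section{Results}\label{res}

\subsection{Reachability in mixed hypergraphs}

The following is the main theorem of \cite{hs}.

\begin{theorem}[H\"orsch and Szigeti \cite{hs}]\label{main}
A matroid-rooted mixed hypergraph $(\mathcal H,\mathcal M)$ has a matroid-reachability-based packing of mixed hyperarborescences if and only if
\begin{equation}\label{cond}
e_{\mathcal E}(\{X_I^i\}_1^\ell)+\sum_{i=1}^\ell d^-_{\mathcal A}(\mathsf X^i)\ \ge\ \sum_{i=1}^\ell\bigl(\rk(P_C\cap R)-\rk(X_W^i\cap R)\bigr)
\end{equation}
for every component $C$ and every biset subpartition $\{\mathsf X^i\}_1^\ell$ of $C$ with $X_W^i=P_{X_W^i}$ for all $i$.
\end{theorem}

Since the inner sets are disjoint, the left side of \eqref{cond} counts no edge twice.

\subsection{Earlier proofs}

The proof in \cite{hs} starts from the theorem of Fortier et al.\ \cite{fklst} on matroid-based packings in mixed hypergraphs and first removes a restriction on the roots by copying them. It then deletes a last component $C$, applies induction, and encodes the resulting packing in an auxiliary hypergraph with a new vertex for each dyperedge entering $C$. The theorem of \cite{fklst} is applied to this hypergraph, and the two packings are merged.

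For mixed graphs, Gao and Yang \cite{gy} orient the components by a theorem of Frank (see \cite[Theorem 15.4.13]{book}) and apply Kir\'aly's theorem \cite{k}. Szigeti \cite{sz} simplified this approach by deriving from Frank's theorem a new orientation theorem that accounts for reachability. He observed that it extends to mixed hypergraphs, so that Theorem~\ref{main} also follows from the version of Kir\'aly's theorem for directed hypergraphs in \cite{fklst}.

\subsection{The new proof}

We prove directly the following extension statement, which is implicit in \cite{hs}.

\begin{theorem}\label{ext}
Let $C$ be a component that satisfies the condition of Theorem~\ref{main}. Consider a packing in which $S_v=\emptyset$ for all $v\in C$ and $S_u$ spans $P_u\cap R$ for all $u\in P_C-C$. By adding arcs with heads in $C$, it can be extended to a packing in which $S_v$ is a basis of $P_C\cap R$ for all $v\in C$.
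\end{theorem}

Several ingredients are borrowed. Working component by component comes from \cite{gy,hs}, and orienting before packing goes back to Frank \cite{f}. Lemma~\ref{orient} is a variant of known orientation theorems \cite{book,fkk}. We prove it by uncrossing two tight subpartitions, as Gao \cite{gao} does for a more general result, and we arrange the argument like Rado's deletion proof of Hall's theorem \cite{rado}. Adding one arc at a time with the help of an extremal tight set is the method of Lov\'asz \cite{l}, adapted to matroids in \cite{dns}. Our contribution is the use of the admissible sets defined below and the resulting proof of Lemma~\ref{grow}, which takes the place of the packing theorems and of the reductions between them.

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{ext}}

Let $\mathcal F$ consist of the dyperedges with head in $C$ and the hyperedges contained in $C$. Every edge of $\mathcal F$ lies inside $P_C$. None of them is used yet, because each of their trimmings has its head in $C$. For $X\subseteq P_C$, put
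\[
p(X)=\rk(P_C\cap R)-\rk(X\cap R).
\]
The function $p$ is supermodular. Call a set $X\subseteq P_C$ \emph{admissible} if
\[
X\cap C\neq\emptyset\qquad\text{and}\qquad S_u\subseteq X\ \text{ for every }u\in X.
\]
If two admissible sets share a vertex of $C$, then their intersection and their union are admissible. Admissibility refers to the current packing: when the packing grows, a set can lose this property but cannot gain it.

\begin{lemma}\label{orient}
The hyperedges in $\mathcal F$ can be oriented so that $\mathcal F$ becomes a set $\mathcal D$ of dyperedges with
\begin{equation}\label{cut}
d^-_{\mathcal D}(X)\ge p(X)\qquad\text{for every admissible set }X.
\end{equation}
\end{lemma}

\begin{proof}
Give each $e\in\mathcal F$ a list $L(e)\subseteq C$ of possible heads, initially $\{head(e)\}$ for a dyperedge and $e$ for a hyperedge. Let $h(X)$ be the number of edges of $\mathcal F$ whose list meets $X$, and let $c(X)$ be the number of edges of $\mathcal F$ contained in $X$. Then $q=p+c$ is supermodular. A \emph{system} is a family $\mathcal P$ of admissible sets no two of which share a vertex of $C$. Write $q(\mathcal P)=\sum_{X\in\mathcal P}q(X)$. We first show that
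\begin{equation}\label{sys}
q(\mathcal P)\le h\bigl(\textstyle\bigcup\mathcal P\bigr)\qquad\text{for every system }\mathcal P.
\end{equation}

For $X\in\mathcal P$, take the biset with inner set $X\cap C$ and wall $P_{X-C}$. This wall avoids $C$, since no vertex of $P_C-C$ is reachable from $C$. Hence \eqref{cond} applies to these bisets. A root in the wall lies in $P_u\cap R\subseteq\spn(S_u)$ for some $u\in X-C$, and so in $\spn(X\cap R)$. Therefore the left side of \eqref{cond} counts at least $\sum_{X\in\mathcal P}p(X)$ edges. Each of them belongs to $\mathcal F$ and has a possible head in some $X\in\mathcal P$ without being contained in $X$. That head lies in no other member of $\mathcal P$, so the edge is contained in no member at all. A further $\sum_{X\in\mathcal P}c(X)$ edges of $\mathcal F$ are contained in members of $\mathcal P$. The edges of both kinds are counted by $h(\bigcup\mathcal P)$, which proves \eqref{sys}.

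Now delete vertices from the lists as long as the lists stay nonempty and \eqref{sys} stays true. Suppose that in the end some $L(e)$ contains two vertices $x_1\ne x_2$. As $x_j$ cannot be deleted, there is for $j=1,2$ a system $\mathcal P_j$ such that $Z_j=C\cap\bigcup\mathcal P_j$ satisfies
\[
q(\mathcal P_j)=h(Z_j)\qquad\text{and}\qquad L(e)\cap Z_j=\{x_j\}.
\]
The list $L(e)$ meets $Z_1$ and $Z_2$ but not $Z_1\cap Z_2$, so the submodular inequality for $h$ is strict:
\begin{equation}\label{strict}
h(Z_1)+h(Z_2)>h(Z_1\cup Z_2)+h(Z_1\cap Z_2).
\end{equation}

Take the members of $\mathcal P_1$ and $\mathcal P_2$ together, with repetition. While two of these sets share a vertex of $C$ and neither contains the other, replace them by their intersection and their union. The sets remain admissible, each vertex stays in the same number of sets, and the sum of the values of $q$ does not decrease. The process stops because the sum of the squared sizes increases. At that point, any two sets sharing a vertex of $C$ are nested. So the maximal sets, one copy of each, form a system $\mathcal Q_1$ with $C\cap\bigcup\mathcal Q_1=Z_1\cup Z_2$, and the remaining sets form a system $\mathcal Q_2$ with $C\cap\bigcup\mathcal Q_2=Z_1\cap Z_2$. By \eqref{sys},
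\[
h(Z_1)+h(Z_2)=q(\mathcal P_1)+q(\mathcal P_2)\le q(\mathcal Q_1)+q(\mathcal Q_2)\le h(Z_1\cup Z_2)+h(Z_1\cap Z_2),
\]
contrary to \eqref{strict}.

Hence each list is a single vertex. Orient each hyperedge towards the vertex on its list. Then $d^-_{\mathcal D}=h-c$, and \eqref{sys} for $\mathcal P=\{X\}$ is \eqref{cut}.
\end{proof}

We now grow the packing. From here on, $\mathcal D$ denotes the set of those oriented edges of $\mathcal F$ that are still unused.

\begin{lemma}\label{grow}
Suppose that \eqref{cut} holds and that $S_v$ does not span $P_C\cap R$ for some $v\in C$. Then there are a dyperedge $a\in\mathcal D$, a trimming $uw$ of $a$ and a root $s\in S_u-\spn(S_w)$ such that \eqref{cut} still holds after $uw$ is added to $B_s$ and $a$ is removed from $\mathcal D$.
\end{lemma}

\begin{proof}
Call an admissible set $X$ \emph{tight} if $d^-_{\mathcal D}(X)=p(X)$. If two tight sets share a vertex of $C$, then their intersection is tight, since $d^-_{\mathcal D}-p$ is submodular and is nonnegative on their intersection and their union. Call a tight set $X$ \emph{critical} if $X\cap R\not\subseteq\spn(S_v)$ for some $v\in X\cap C$. The set $P_C$ is critical, as $d^-_{\mathcal D}(P_C)=0=p(P_C)$.

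Let $X$ be an inclusionwise minimal critical set, let $v$ be a vertex showing that it is critical, and put
\[
Y=\{u\in X: S_u\subseteq\spn(S_v)\}.
\]
Recall that $S_r=\{r\}$ for every root $r$, so $Y\cap R=X\cap\spn(S_v)$. It follows that $Y$, which contains $v$, is admissible, and that $\rk(Y\cap R)<\rk(X\cap R)$. Thus
\[
d^-_{\mathcal D}(Y)\ge p(Y)>p(X)=d^-_{\mathcal D}(X),
\]
and some $a\in\mathcal D$ enters $Y$ but not $X$. This means that $a\subseteq X$, that the head $w$ of $a$ lies in $Y$, and that some $u\in tail(a)$ lies in $X-Y$. Choose $s\in S_u-\spn(S_v)$. Then $s\in X$ because $X$ is admissible, and $s\notin\spn(S_w)$ because $w\in Y$. In particular $B_s$ contains $u$ but not $w$, so adding $uw$ to it gives an arborescence.

Suppose that after this step some admissible set $X'$ violates \eqref{cut}. Then $X'$ was tight before the step and $a$ enters $X'$. So $w\in X'$, and $s\in X'$ because $X'$ is still admissible after the step. Before the step, $X\cap X'$ was therefore a tight set containing $w$ and $s$, and hence a critical set. But $X\cap X'\neq X$, since $a\subseteq X$ and $a\not\subseteq X'$. This contradicts the choice of $X$.
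\end{proof}

Starting from Lemma~\ref{orient}, apply Lemma~\ref{grow} as long as possible. The process stops because $\mathcal D$ shrinks. Each step adds to one set $S_w$ with $w\in C$ a root outside its span, so these sets, initially empty, stay independent. At the end all of them span $P_C\cap R$. This proves Theorem~\ref{ext}.\qed

\subsection{Proof of Theorem \ref{main}}

For {\bf necessity}, consider a matroid-reachability-based packing and bisets as in the theorem. For each $i$, pick $v\in X^i_I$. As $S_v$ is a basis of $P_v\cap R=P_C\cap R$, at least $\rk(P_C\cap R)-\rk(X^i_W\cap R)$ roots $r\in S_v$ lie outside $X^i_W$, and so outside $X^i_O$. For each of them, the path from $r$ to $v$ in $B_r$ has an arc entering $X^i_O$. Since $X^i_W=P_{X^i_W}$, the head of this arc is in $X^i_I$. The arc thus comes from a dyperedge entering $\mathsf X^i$ or from a hyperedge entering $X^i_I$. The arcs found for different pairs $(i,r)$ have different heads or lie in different arborescences, so they come from different edges. This gives \eqref{cond}.

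For {\bf sufficiency}, start with the packing that has no arcs. Order the components so that each component $C$ comes after all other components contained in $P_C$, and apply Theorem~\ref{ext} to them in turn. Treating a component changes $S_v$ only for the vertices $v$ of that component. Hence the hypotheses of Theorem~\ref{ext} hold each time, and in the end $S_v$ is a basis of $P_v\cap R$ for every $v\in V$.\qed

\section{Algorithmic aspects}\label{alg}

Given an independence oracle for $\mathcal M$, the proof finds a packing in polynomial time. This is only a by-product, since \cite{hs} solves even the weighted problem. We need two standard facts about functions given by oracles \cite[Chapters 45, 48 and 49]{sch}.
\begin{enumerate}
\item[(a)] A submodular function can be minimized in polynomial time over the sets $X$ that contain some prescribed elements, avoid others, and obey given rules of the form ``$u\in X$ implies $s\in X$''.
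\item[(b)] Let $g$ be defined on the nonempty subsets of $C$ and satisfy the supermodular inequality for intersecting pairs. Let $\hat g(Z)$ be the largest sum of the values of $g$ over a partition of $Z$, with $\hat g(\emptyset)=0$. Then $\hat g$ is supermodular and can be evaluated in polynomial time.
\end{enumerate}

By (a), we can test \eqref{cut} by minimizing $d^-_{\mathcal D}-p$, for each $v\in C$, over the admissible sets containing $v$. By (a) again, we can evaluate $g(Z)=\max\{q(X):X\text{ admissible},\ X\cap C=Z\}$. As $q$ is supermodular, (b) applies to $g$. Condition \eqref{sys} says that the submodular function $h-\hat g$ is nonnegative on the subsets of $C$, so it can be tested too.

If \eqref{sys} fails for the initial lists of some component, then \eqref{cond} fails and there is no matroid-reachability-based packing. Otherwise the proof makes polynomially many deletions from lists and additions of arcs, and each is found by testing polynomially many candidates.

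\end{document}
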